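\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Imag}{\operatorname{Im}}

\title[]{A short proof of weak turbulence for the perturbed linear harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Faou and Rapha\"el: a real potential which tends to zero in the Schwartz class, together with all its time derivatives, can make the energy of a solution to the quantum harmonic oscillator grow logarithmically. Our potential is a resonant linear potential, cut off at a slowly increasing radius. The growth follows from one elementary energy estimate, applied twice. It holds in every dimension, with any prescribed power of $\log t$, and for every nonzero Schwartz initial datum.
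\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

Let $H=-\Delta+|x|^2$ be the harmonic oscillator on $\R^d$. For $r\ge0$, let $\Hc^r$ be the domain of $H^{r/2}$, with norm $\|\phi\|_{\Hc^r}=\|H^{r/2}\phi\|_{L^2}$. Each of these norms is constant along the flow $e^{-itH}$. For the perturbed equation
\begin{equation}
\label{LHO}
i\partial_t u=Hu+V(t,x)u,\qquad (t,x)\in\R\times\R^d,
\end{equation}
with $V$ real, the $L^2$ norm is still constant, but the higher norms may be unbounded. Such behavior is called \emph{weakly turbulent}.

Faou and Rapha\"el \cite[Theorem 1.1]{FR} showed that it can be caused by a localized potential which disappears in the limit. They proved that for $d=2$ there are $V\in\Cc^\infty(\R\times\R^2;\R)$, a solution $u\in\Cc^\infty(\R\times\R^2;\C)$ of \eqref{LHO}, and $c,\alpha>0$ such that, as $t\to+\infty$,
\begin{equation}
\label{FRthm}
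\|\partial_t^kV(t)\|_{\Hc^r}\to0\quad\text{for all }k\in\N,\ r\ge0,
\qquad\text{and}\qquad
\|u(t)\|_{\Hc^1}\sim c(\log t)^\alpha.
\end{equation}
The purpose of this note is to prove this theorem by a direct computation.

\subsection{Previous results}

For nonresonant perturbations, boundedness of the Sobolev norms is usually obtained by reducibility, see \cite{BGMR} and its references. General upper bounds on the growth can be found in \cite{MR}.

Polynomial growth was obtained by Delort \cite{Del}, Maspero \cite{Mas} and Thomann \cite{Tho1} for perturbations of order zero which are not multiplication operators. Among potentials, the basic example is a linear function of $x$ oscillating at the frequency of the oscillator, see Graffi and Yajima \cite{GY} and \cite[Appendix A]{BGMR}. Haus and Maspero \cite{HM} used potentials $\beta(t)x_1$ and coherent states to obtain growth over long finite times for semiclassical anharmonic oscillators. Recently, Liang and Zhao \cite{LZ} realized many prescribed growth rates, for all nonzero solutions in dimension one, with potentials $\beta(t)x^2$ where $\beta(t)\to0$. These works are the closest to ours in spirit. However, their potentials are unbounded in $x$, so they do not give \eqref{FRthm}.

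Two proofs of \eqref{FRthm} are given in \cite{FR}. The first modulates a Gaussian by the pseudo-conformal symmetry. It finds an unbounded orbit of the nonlinear modulation equations in action-angle variables, and then corrects the approximate solution by integrating backwards from infinity. The second starts from solutions of the linear continuous resonant equation, and also ends with a backward integration. Thomann \cite{Tho2} produced further examples by the second method, and Chabert \cite{Cha} extended the first to the cubic equation.

\subsection{Statement of the result}

Taking $d=2$ and any $u_0\neq0$ in the following theorem gives the theorem of Faou and Rapha\"el, with $c$ and $\alpha$ chosen at will. We write $\Sc$ for the Schwartz space of $\R^d$.

\begin{theorem}[Logarithmic growth of all solutions]
\label{main}
Let $d\ge1$ and $\alpha>0$, and set
\begin{equation}
\label{defV}
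g(t)=\big(\log\sqrt{e^2+t^2}\big)^{\alpha},\qquad
V(t,x)=2g'(t)\cos(2t)\,x_1\,e^{-|x|^2/g(t)^6}.
\end{equation}
Then $V\in\Cc^\infty(\R\times\R^d;\R)$, and for all $k\in\N$, $r\ge0$ and $\varepsilon>0$,
\begin{equation}
\label{decay}
\|\partial_t^kV(t)\|_{\Hc^r}=O(t^{-1+\varepsilon}),\qquad t\to+\infty.
\end{equation}
For every nonzero $u_0\in\Sc$, the solution of \eqref{LHO} with $u(0)=u_0$ belongs to $\Cc^\infty(\R\times\R^d;\C)$ and satisfies
\begin{equation}
\label{growth}
\|u(t)\|_{\Hc^1}=\|u_0\|_{L^2}(\log t)^\alpha+O(1),\qquad t\to+\infty.
\end{equation}
\end{theorem}

\noindent\emph{Comments on the result.}

\medskip
\noindent\emph{1. The mechanism.} A uniform resonant force of size $g'$ drives a classical oscillator to amplitude $g$. On the other hand, no force of size $g'$ can carry a solution beyond a mean distance $O(g)$. We may therefore cut off the potential at radius $g^3$: where the solution lives, this changes the force by $O(g'/g^2)$, which is integrable in time. The $\Hc^r$ norms of the truncated potential are bounded by $g'$ times a power of $g$, and so they tend to zero.

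\medskip
\noindent\emph{2. The proof.} It occupies Sections \ref{sec2}--\ref{sec4} and runs forward in time from arbitrary data. It needs no approximate solution, no nonlinear modulation system, no change of time, no Hermite expansion and no integration from infinity. The only facts quoted are the textbook properties of $H$ in Section \ref{spaces}. Our example differs from the radial bubbles of \cite{FR}, and we say nothing about their finer description.

\medskip
\noindent\emph{3. Origin of the ingredients.} The resonant linear potential is that of \cite{GY,BGMR}. The idea of a resonant amplitude which decays but is not integrable comes from \cite{FR}. Lemma \ref{key} is a form of Ehrenfest's theorem \cite{Ehr}. Comparison with a classical trajectory is a standard semiclassical technique \cite{Hep}, and a quadratic functional like ours is used by Golse and Paul \cite{GP}. What we add is the truncation, and the observation that this comparison then gives a bounded error for all times.

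\medskip
\noindent\emph{4. Extensions.} The proof gives $\|u(t)\|_{\Hc^1}=\|u_0\|_{L^2}\,g(t)+O(1)$ and \eqref{decay} for any smooth $g$ satisfying \eqref{hypg} below. This allows rates such as $\log\log t$ or $\exp\sqrt{\log t}$. Section \ref{sec5}, which is not needed for Theorem \ref{main}, treats the other $\Hc^r$ norms and the cubic equation.

\section{Toolbox}
\label{sec2}

\subsection{Notations and function spaces}
\label{spaces}

For scalar or vector valued functions we write $(\phi,\psi)=\int_{\R^d}\phi\cdot\overline\psi\,\dd x$ and $\|\phi\|=\|\phi\|_{L^2}$. Constants denoted by $C$ never depend on $t$ or $x$.

The operator $H$ is self-adjoint and $H\ge d$. Hence the $\Hc^r$ norms increase with $r$, and $e^{-itH}$ is a strongly continuous unitary group on each $\Hc^r$. We have $\|\phi\|_{\Hc^1}^2=\|x\phi\|^2+\|\nabla\phi\|^2$. For $n\in\N$ we have the classical equivalence of norms (see \cite{Hel})
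\begin{equation}
\label{equiv}
\|\phi\|_{\Hc^n}\simeq\sum_{|\mu|+|\nu|\le n}\|x^\mu\partial^\nu\phi\|.
\end{equation}
In particular $\Sc=\bigcap_n\Hc^n$, with the topology given by these norms.

\subsection{The Cauchy problem}

The following standard fact is included for completeness.

\begin{lemma}[Smooth solutions]
\label{cauchy}
Let $V\in\Cc^\infty(\R;\Sc)$ be real and let $u_0\in\Sc$. Then \eqref{LHO} has a unique solution $u\in\Cc^\infty(\R;\Sc)$ with $u(0)=u_0$, and $\|u(t)\|=\|u_0\|$ for all $t$.
\end{lemma}

\begin{proof}
By \eqref{equiv} and the Leibniz rule, $V(t)$ is a smooth family of bounded operators on each $\Hc^n$. The Picard iterates for
$$
u(t)=e^{-itH}u_0-i\int_0^te^{-i(t-s)H}V(s)u(s)\,\dd s
$$
therefore converge in $\Cc([-T,T];\Hc^n)$ for all $T$ and $n$, the $m$-th increment being $O(C_{n,T}^m/m!)$. As $H$ maps $\Hc^{n+2}$ to $\Hc^n$, the limit is $\Cc^1$ with values in every $\Hc^n$ and solves \eqref{LHO}. The equation then shows that it is $\Cc^\infty$. Finally, $\frac{\dd}{\dd t}\|u\|^2=2\Imag((H+V)u,u)=0$, which also gives uniqueness.
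\end{proof}

\section{Comparison with the classical oscillator}
\label{sec3}

In this section $V\in\Cc^\infty(\R;\Sc)$ is any real potential, and $u$ is the solution of Lemma \ref{cauchy} with $u_0\ne0$.

\subsection{Commutator formulae}

Let $a=x+\nabla$ be the vector of annihilation operators $a_j=x_j+\partial_j$. From $[\partial_j,x_j]=1$, $[x_j,-\Delta]=2\partial_j$ and $[\partial_j,|x|^2]=2x_j$ we get
\begin{equation}
\label{comm}
\sum_ja_j^*a_j=H-d,\qquad aH=(H+2)a,\qquad aV=Va+\nabla V.
\end{equation}
The first identity gives
\begin{equation}
\label{pyth}
\|\phi\|_{\Hc^1}^2=\|a\phi\|^2+d\|\phi\|^2.
\end{equation}
Given a smooth function $F:\R\to\R^d$, define $z:\R\to\C^d$ by
\begin{equation}
\label{defz}
z(t)=-ie^{-2it}\int_0^te^{2is}F(s)\,\dd s,\qquad\text{so that}\quad iz'=2z+F,\quad z(0)=0.
\end{equation}
Thus $z=q+ip$ is the trajectory of the classical Hamiltonian $|p|^2+|q|^2+F(t)\cdot q$ starting from rest at the origin.

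\subsection{The energy estimate}

\begin{lemma}[Quantum and classical energies]
\label{key}
For every smooth $F$ and every $t\ge0$,
\begin{equation}
\label{keyest}
\Big|\,\|u(t)\|_{\Hc^1}-|z(t)|\,\|u_0\|\,\Big|\le\|u_0\|_{\Hc^1}+\int_0^t\big\|\big(\nabla V(s)-F(s)\big)u(s)\big\|\,\dd s.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{comm} and \eqref{defz},
$$
i\partial_t(au)=(H+V+2)\,au+(\nabla V)u,\qquad
i\partial_t(zu)=(H+V+2)\,zu+Fu.
$$
The difference $w=au-zu$ therefore solves
\begin{equation}
\label{eqw}
i\partial_tw=(H+V+2)w+(\nabla V-F)u.
\end{equation}
Set $D=(\|w\|^2+d\|u\|^2)^{1/2}>0$. Since $H+V+2$ is symmetric and $\|u\|$ is constant,
\begin{equation}
\label{eqD}
DD'=\Imag\big((\nabla V-F)u,w\big)\le\|(\nabla V-F)u\|\,D.
\end{equation}
As $D(0)=\|u_0\|_{\Hc^1}$, it follows that $D(t)$ is at most the right-hand side of \eqref{keyest}.

Now $D$ is the distance between $(au,\sqrt d\,u)$ and $(zu,0)$ in $L^2(\R^d;\C^{d+1})$. These two vectors have norms $\|u\|_{\Hc^1}$, by \eqref{pyth}, and $|z|\,\|u_0\|$. The triangle inequality ends the proof.
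\end{proof}

\section{The resonant potential and the main result}
\label{sec4}

\subsection{The potential}

The function $\ell(t)=\log\sqrt{e^2+t^2}\ge1$ satisfies $\ell=\log t+O(t^{-2})$, and $\ell^{(k)}=O(t^{-k})$ for $k\ge1$, as $t\to+\infty$. Hence $g=\ell^\alpha=(\log t)^\alpha+o(1)$, and by the chain rule
\begin{equation}
\label{hypg}
g\ge1,\qquad g'\ge0\ \text{ on }[0,+\infty),\qquad
g^{(k)}(t)=O(t^{-k+\varepsilon})\quad\text{for all }k\ge0,\ \varepsilon>0.
\end{equation}
We rewrite \eqref{defV} as
$$
V(t,x)=\beta(t)R(t)\,W\Big(\frac{x}{R(t)}\Big),\qquad
\beta=2g'\cos(2t),\quad R=g^3,\quad W(y)=y_1e^{-|y|^2}.
$$
This shows that $V\in\Cc^\infty(\R;\Sc)$ and that $\nabla V=\beta\,(\nabla W)(x/R)$. The field $\nabla W$ is bounded and Lipschitz, and $\nabla W(0)=e_1=(1,0,\dots,0)$. Therefore, for $t\ge0$,
\begin{equation}
\label{force}
|\nabla V|\le Cg',\qquad |\nabla V-\beta e_1|\le C\,\frac{g'}{g^3}\,|x|.
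\end{equation}

\subsection{Proof of Theorem \ref{main}}

Existence and smoothness of $u$ are given by Lemma \ref{cauchy}. From now on constants may depend on $u_0$.

\medskip
\noindent\textbf{step 1} Decay of the potential. Call a smooth function of $t$ \emph{small} if it and all its derivatives are $O(t^{-1+\varepsilon})$ for every $\varepsilon>0$. Derivatives and products of small functions are small. By \eqref{hypg}, the functions $\beta R=2g^3g'\cos(2t)$ and $R'/R=3g'/g$ are small. For a function $\gamma(t)$ and $\Phi\in\Sc$ we have
$$
\partial_t\big[\gamma\,\Phi(x/R)\big]=\gamma'\,\Phi(x/R)-\gamma\,\frac{R'}{R}\,(y\cdot\nabla\Phi)(x/R).
$$
By induction, $\partial_t^kV$ is a finite sum of terms $\gamma(t)\Phi(x/R)$ with $\gamma$ small and $\Phi\in\Sc$. Moreover, for every $n\in\N$, \eqref{equiv} and $R\ge1$ give $\|\Phi(\cdot/R)\|_{\Hc^n}\le CR^{n+d/2}$, which is $O(t^\varepsilon)$ for every $\varepsilon>0$. This proves \eqref{decay}.

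\medskip
\noindent\textbf{step 2} A rough bound. Apply Lemma \ref{key} with $F=0$, so that $z=0$. The first inequality in \eqref{force} gives
\begin{equation}
\label{rough}
\|xu(t)\|\le\|u(t)\|_{\Hc^1}\le C+C\int_0^tg'(s)\,\dd s\le Cg(t).
\end{equation}

\medskip
\noindent\textbf{step 3} The resonant trajectory. Now take $F=\beta e_1$. Since $2\cos(2s)e^{2is}=1+e^{4is}$,
\begin{equation}
\label{sizez}
|z(t)|=\Big|\,g(t)-g(0)+\int_0^tg'(s)e^{4is}\,\dd s\,\Big|=g(t)+O(1).
\end{equation}
Indeed, one integration by parts shows that the integral is bounded, because $g'$ is bounded and $g''$ is integrable on $[0,+\infty)$.

\medskip
\noindent\textbf{step 4} Conclusion. Apply Lemma \ref{key} with $F=\beta e_1$. The second inequality in \eqref{force} and \eqref{rough} give
$$
\Big|\,\|u(t)\|_{\Hc^1}-|z(t)|\,\|u_0\|\,\Big|
\le C+C\int_0^t\frac{g'}{g^3}\,\|xu\|\,\dd s
\le C+C\int_0^t\frac{g'}{g^2}\,\dd s\le C.
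$$
With \eqref{sizez} we obtain $\|u(t)\|_{\Hc^1}=\|u_0\|\,g(t)+O(1)$, which is \eqref{growth}. \qed

\section{Two complements}
\label{sec5}

We keep the potential \eqref{defV}, and $F$ and $z$ are those of step 3.

\subsection{Other Sobolev norms}

\begin{proposition}[Growth in $\Hc^r$]
The solutions in Theorem \ref{main} satisfy $\|u(t)\|_{\Hc^r}\sim\|u_0\|\,(\log t)^{r\alpha}$ as $t\to+\infty$, for every $r\ge0$.
\end{proposition}

\begin{proof}
We may assume $\|u_0\|=1$. Set $b=a-z(t)$, $G=\nabla V-F$ and $\Lc=i\partial_t-H-V$. The computation leading to \eqref{eqw} gives the operator identity $(\Lc-2)b_j=b_j\Lc+G_j$. We also have $[b_j,\psi]=\partial_j\psi$ for any smooth function $\psi$. By induction on $|\mu|$, the function $(\Lc-2|\mu|)b^\mu u$ is thus a linear combination, with constant coefficients, of terms $(\partial^\kappa G_j)\,b^\nu u$ with $|\nu|<|\mu|$. For $t\ge0$ we have
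$$
|\partial^\kappa G|\le C_\kappa\frac{g'}{g^3}(1+|x|),\qquad
\|(1+|x|)\phi\|\le2\|\phi\|_{\Hc^1}\le C\big(\|b\phi\|+g\|\phi\|\big).
$$
The first bound is \eqref{force} for $\kappa=0$, and follows from $\nabla V=\beta(\nabla W)(x/R)$ otherwise. The second follows from \eqref{pyth} and \eqref{sizez}. Hence $N=\sum_{|\mu|\le n}\|b^\mu u\|^2$ satisfies $N'\le C_n\,g'g^{-2}N$, and $N$ is bounded on $[0,+\infty)$.

Let $P_n(\lambda)=\prod_{m=0}^{n-1}(\lambda-d-2m)$. Using \eqref{comm} repeatedly, and then expanding $a=z+b$, we find
$$
(P_n(H)u,u)=\sum_{j_1,\dots,j_n}\|a_{j_1}\cdots a_{j_n}u\|^2=|z|^{2n}+O(g^{2n-1}).
$$
Since $P_n$ is monic, induction on $n$ gives $\|u\|_{\Hc^n}^2=g^{2n}+O(g^{2n-1})$. Finally, the function $r\mapsto\log\big(g(t)^{-r}\|u(t)\|_{\Hc^r}\big)$ is convex by H\"older's inequality. As $t\to+\infty$ it tends to $0$ at every integer $r\ge0$, and hence at every real $r\ge0$.
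\end{proof}

\subsection{The cubic equation}

For $\alpha=1/2$, the next statement contains the main theorem of \cite{Cha}.

\begin{proposition}[Defocusing cubic equation]
Let $d=2$. For every nonzero $u_0\in\Sc$, the equation $i\partial_tu=Hu+Vu+|u|^2u$ has a solution $u\in\Cc^\infty([0,+\infty);\Sc)$ with $u(0)=u_0$, and it satisfies \eqref{growth}.
\end{proposition}

\begin{proof}
For the Cauchy problem we follow Brezis and Gallouet \cite{BG}. For integers $n\ge2$, the space $\Hc^n$ is an algebra, and the inequalities of Moser and of \cite{BG} give
$$
\||\phi|^2\phi\|_{\Hc^n}\le C_n\|\phi\|_{L^\infty}^2\|\phi\|_{\Hc^n},\qquad
\|\phi\|_{L^\infty}^2\le C\big(1+\|\phi\|_{\Hc^1}^2\big)\log\big(2+\|\phi\|_{\Hc^2}\big).
$$
Picard iteration in $\Hc^2$ and the first inequality give a maximal solution $u\in\Cc^\infty([0,T);\Sc)$. Suppose that $T<\infty$ and that $\|u\|_{\Hc^1}$ is bounded. Then $y=\|u\|_{\Hc^2}$ satisfies $y(t)\le y(0)+C\int_0^ty\log(2+y)\,\dd s$, so $y$ is bounded, contradicting maximality. It is therefore enough to prove the $\Hc^1$ estimates on $[0,T)$.

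Let $\rho=|u|^2$ and $J=\Imag(\bar u\nabla u)$, so that $\partial_t\rho=-2\nabla\cdot J$. For an arbitrary $F$, repeat the proof of Lemma \ref{key} with the real potential $V+\rho$. The identity in \eqref{eqD} acquires the extra term
$$
\Imag(u\nabla\rho,w)=\int\nabla\rho\cdot(\rho\Imag z-J)\,\dd x=\int\rho\,\nabla\cdot J\,\dd x=-\frac14\frac{\dd}{\dd t}\|\rho\|^2.
$$
Hence $\widetilde D=(D^2+\frac12\|\rho\|^2)^{1/2}\ge D$ satisfies $\widetilde D'\le\|(\nabla V-F)u\|$. So \eqref{keyest} holds with $\widetilde D(0)$ in place of $\|u_0\|_{\Hc^1}$, and steps 2 to 4 apply unchanged.
\end{proof}

\end{document}
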